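\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\Rw}{\mathrm{w}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sg}{\sigma_{\mathrm g}}
\newcommand{\sbad}{\sigma_{\mathrm b}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title[Endpoint estimates for Coifman--Meyer multipliers]{A short proof of the endpoint estimates for bilinear Coifman--Meyer multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arias and Rodr\'iguez-L\'opez on bilinear Coifman--Meyer multipliers in $L^p\times X_w$ and $H^1\times X_w$, where $X_w$ runs through a scale of spaces from $L^\infty$ to $\bmo$. We fix the second argument and move the weight into the symbol. The theorem then follows from linear Calder\'on--Zygmund theory, by way of one kernel bound and one $L^2$ estimate.
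\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of S.~Arias and S.~Rodr\'iguez-L\'opez \cite{AR}. That theorem concerns the operators
\begin{equation}\label{eq:T}
T_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\iint\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{ix\cdot(\xi+\eta)}\dd\xi\dd\eta,
\end{equation}
where $\sigma$ is a \emph{Coifman--Meyer symbol}, that is, a smooth function on $\R^{2n}\setminus\{0\}$ with
\begin{equation}\label{eq:CM}
|\partial_\xi^\alpha\partial_\eta^\beta\sigma(\xi,\eta)|\le C_{\alpha,\beta}(|\xi|+|\eta|)^{-|\alpha|-|\beta|}\quad\text{for all }\alpha,\beta.
\end{equation}

The bounds $L^p\times L^\infty\to L^p$, $1<p<\infty$, and $H^1\times L^\infty\to L^1$ belong to the theory of R.~Coifman and Y.~Meyer \cite{CM1,CM2}; see also L.~Grafakos and R.~Torres \cite{GT}. S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS} introduced spaces $X_w$ between $L^\infty$ and $\bmo$ and studied $T_\sigma$ on $X_w\times X_w$. The cases $L^p\times X_w$ and $H^1\times X_w$ were settled in \cite{AR}, with a loss of smoothness measured by the weight $w$ (Theorem~\ref{main} below). The later paper \cite{AR2} treats targets of positive smoothness and does not contain this result.

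The only earlier proof known to us is that of \cite{AR}. It expands $T_\sigma$ into a $2n$-parameter family of paraproducts, whose bounds must be tracked in the parameters. Some of these paraproducts are Calder\'on--Zygmund operators. The others are split again and estimated on $H^1$ by duality, using a Carleson measure adapted to $w$ and an inequality from \cite{RRS}. Their $L^p$ bounds come from complex interpolation with the $\BMO$ estimates of \cite{RS}.

We need neither the expansion, nor the results of \cite{RRS,RS}, nor the interpolation between $H^1$ and $\BMO$. We cut the symbol once, into a part where $|\eta|\gtrsim|\xi|$ and a part where $|\eta|\le|\xi|/2$. In the first part, each dyadic piece sees only one frequency band of $g$, which the $\BMO$ norm controls. In the second, the piece at frequency $2^j$ sees an average of $g$ of size $w(2^{-j})$, but its output also has frequency about $2^j$. The operator that defines the target space therefore only multiplies the symbol by a smooth factor of size $1/w(2^{-j})$, and the weight cancels. A Riesz transform can be absorbed in the same way, which gives the $H^1$ bound. So for fixed $g$ the whole theorem is a statement about linear Calder\'on--Zygmund operators of a single form.

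The ingredients are not new. Fixing one argument, proving an $L^2$ bound with Carleson measures and then applying linear theory is the method of Coifman and Meyer, who also saw that $\BMO$ suffices for a high-frequency argument. The frequency splitting is of the kind used by J.-M.~Bony \cite{Bony}. Dividing the averages of $g$ by $w$ comes from \cite{RS}, and our $L^2$ estimate follows the one for paraproducts in the Appendix of \cite{AR}. What we add is that, with the weight inside the symbol, this $L^2$ estimate implies the entire theorem and can be made directly on $\sigma$.

Section~\ref{sec:prel} contains the definitions and the textbook results that we use, and Section~\ref{sec:main} states the theorem. The Calder\'on--Zygmund estimate is proved in Section~\ref{sec:CZ}, and the theorem is deduced from it in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{Generalities}
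We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, $\check m$ for the inverse transform of $m$, $a(D)$ for the multiplier with symbol $a$, and $\langle f,h\rangle=\int fh$. Constants implicit in $\lesssim$ and $\approx$ never depend on the scale $j\in\Z$ or on the functions $f,g,h$. Put
\[
\Phi(x)=(1+|x|)^{-n-3/2},\qquad \Phi_j(x)=2^{jn}\Phi(2^jx).
\]

We use four classical results. The first is the Carleson measure estimate for $\BMO$ functions; see \cite{FS} or \cite[Section 3.1 and Theorems 3.3.7, 3.3.8]{G2}.

\begin{teo}\label{carleson}
Let $a\in C_c^\infty(\R^n)$ with $a(0)=0$. For $g\in\BMO$ and $h\in L^2$ we have $\norm{a(2^{-j}D)g}_\infty\lesssim\norm g_{\BMO}$ and
\[
\sum_{j\in\Z}\int|a(2^{-j}D)g|^2\,(\Phi_j*|h|)^2\dd x\lesssim\norm g_{\BMO}^2\norm h_2^2 .
\]
\end{teo}

The second is the Calder\'on--Zygmund theorem \cite[Section 4.2]{G2}.

\begin{teo}\label{CZ}
Let $U$ be a linear operator on $L^2$ of norm at most $B$. Suppose that $\langle Uf,h\rangle=\iint K(x,y)f(y)h(x)\dd y\dd x$ for $f,h\in C_c^\infty$ with disjoint supports, where $K$ is $C^1$ off the diagonal and
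\[
|K(x,y)|+|x-y|\,|\nabla_{x,y}K(x,y)|\le B|x-y|^{-n}.
\]
Then $\norm{Uf}_p\lesssim B\norm f_p$ for $1<p<\infty$ and $\norm{Uf}_1\lesssim B\norm f_{H^1}$, for all $f\in L^2$ for which the right-hand side is finite.
\end{teo}

The third is the Riesz transform characterisation of $H^1$ \cite[III.4.3]{St}. Let $R_k=r_k(D)$, where $r_0=1$ and $r_k(\zeta)=-i\zeta_k/|\zeta|$ for $1\le k\le n$. If $F\in L^2$ and every $R_kF$ is integrable, then $F\in H^1$ and
\begin{equation}\label{eq:riesz}
\norm F_{H^1}\lesssim\sum_{k=0}^n\norm{R_kF}_1 .
\end{equation}

The fourth is Mikhlin's theorem \cite[Theorem 6.2.7]{G1}: if $|\partial^\alpha a(\zeta)|\lesssim|\zeta|^{-|\alpha|}$ for all $\alpha$, then $a(D)$ is bounded on $L^p$ for $1<p<\infty$.

\subsection{Frequency localisation}
Let
\[
\Omega=\{(\xi,\eta):\tfrac12\le|(\xi,\eta)|\le2\},\qquad A=\{\zeta\in\R^n:\tfrac1{10}\le|\zeta|\le3\}.
\]
On $\Omega$ we have $|\xi|+|\eta|\ge1/2$, $|\xi|,|\eta|\le2$ and $|\xi+\eta|\le3$. By the triangle inequality, for $(\xi,\eta)\in\Omega$:
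\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} at least one of $\xi$ and $\xi+\eta$ lies in $A$;
\item\label{F2} if $|\eta|\le|\xi|/2$, then both lie in $A$;
\item\label{F3} if $|\eta|\ge|\xi|/4$, then $\eta$ lies in $A$.
\end{enumerate}
Fix an even $q\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $A$, and $\theta\in C_c^\infty(\R^n)$ equal to $1$ on $\{|\eta|\le2\}$. Set $Q_j=q(2^{-j}D)$ and $P_j=\theta(2^{-j}D)$.

For $m\in C_c^\infty(\R^{2n})$, let $T^j_m$ be the operator with symbol $m(2^{-j}\cdot)$:
\begin{equation}\label{eq:Tj}
T^j_m(f,g)(x)=2^{2jn}\iint\check m\big(2^j(x-y),2^j(x-z)\big)f(y)g(z)\dd y\dd z .
\end{equation}
Since $\check m$ is a Schwartz function, the integral converges absolutely for $f\in L^2$ and $g\in\BMO$. If each of $a,b,c$ belongs to $C_c^\infty(\R^n)$ or is identically $1$, Fubini's theorem gives
\begin{equation}\label{eq:rule}
c(2^{-j}D)\,T^j_m\big(a(2^{-j}D)f,\,b(2^{-j}D)g\big)=T^j_{m'}(f,g),
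\end{equation}
where $m'(\xi,\eta)=a(\xi)b(\eta)c(\xi+\eta)m(\xi,\eta)$.

Fix a smooth $\Psi$ supported in $\Omega$ with $\sum_{j\in\Z}\Psi(2^{-j}\cdot)=1$ away from the origin. For a Coifman--Meyer symbol $\sigma$, put $\sigma^j=\Psi\,\sigma(2^j\cdot)$. By \eqref{eq:CM}, the $\sigma^j$ are bounded in every $C^N$, uniformly in $j$. For Schwartz functions $f,g$,
\begin{equation}\label{eq:series}
T_\sigma(f,g)=\sum_{j\in\Z}T^j_{\sigma^j}(f,g).
\end{equation}

\subsection{Admissible weights}
The definitions in this subsection and the next are those of \cite{AR}, which draws on \cite{CaMo,RS}.

\begin{defi}
A monotone function $w:(0,\infty)\to(0,\infty)$ is an \emph{admissible weight} if it is constant on $[1,\infty)$ and $w(2^{-2j})\approx w(2^{-j})$ for $j\ge0$. Suppose also that $\inf w>0$, and fix $\phi\in C_c^\infty(\R^n)$ with $\phi(0)=1$. The space $X_w$ consists of the locally integrable $g$ with
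\[
\norm g_{X_w}=\norm g_{\BMO}+\sup_{t>0}\frac{\norm{\phi(tD)g}_\infty}{w(t)}<\infty .
\]
\end{defi}

From now on $w$ is admissible, $\inf w>0$, and $w_j=w(2^{-j})$ for $j\in\Z$. For $j\ge1$ the number $w_{j+1}$ lies between $w_j$ and $w_{2j}$, and $w_j=w_0$ for $j\le0$. Hence $w_{j+1}\approx w_j$ for all $j$. Theorem~\ref{carleson} with $a=\theta-\phi$ gives
\begin{equation}\label{eq:Pg}
\norm{P_jg}_\infty\lesssim\norm g_{\BMO}+w_j\norm g_{X_w}\lesssim w_j\norm g_{X_w}.
\end{equation}

\subsection{Spaces of generalised smoothness}
Let $\varphi_0$ be smooth, radially decreasing, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge3/2$. Put $\varphi_k=\varphi_0(2^{-k}\cdot)-\varphi_0(2^{1-k}\cdot)$ for $k\ge1$. The \emph{regularisation} of $w$ is the smooth positive function $\Rw=\sum_{k\ge0}w_k\varphi_k$. The next lemma is a form of \cite[Lemma 3.1]{CaMo}.

\begin{lem}\label{weight}
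On each compact set $E\subset\R^n\setminus\{0\}$, the functions $\Rw(2^j\cdot)/w_j$ and $w_j/\Rw(2^j\cdot)$ and their derivatives of any given order are bounded uniformly in $j\in\Z$.
\end{lem}

\begin{proof}
If the support of $\varphi_k(2^j\cdot)$ meets $E$, then either $|k-j|\le C_E$, or $k=0$ and $j<0$. In both cases $w_k\approx w_j$ and $2^{j-k}\lesssim1$. So on $E$ the first function is a sum of boundedly many terms $(w_k/w_j)\varphi_k(2^j\cdot)$ with bounded derivatives. It is a convex combination of the numbers $w_k/w_j$, so it is also bounded below, and the claim for its reciprocal follows.
\end{proof}

Since $1\lesssim w_j\lesssim C^{|j|}$, the lemma shows that $\Rw$, $1/\Rw$ and their derivatives grow at most polynomially. Thus $J_\Rw=\Rw(D)$ is an isomorphism of $\SW'$ with inverse $J_\Rw^{-1}=(1/\Rw)(D)$. The lemma also shows that $1/\Rw$ satisfies Mikhlin's condition, so
\begin{equation}\label{eq:mikhlin}
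\norm{J_\Rw^{-1}F}_p\lesssim\norm F_p,\qquad1<p<\infty .
\end{equation}

\begin{defi}
For $X=L^p$ or $X=H^1$, the Banach space $J_\Rw(X)$ consists of the $F\in\SW'$ with $J_\Rw^{-1}F\in X$, and $\norm F_{J_\Rw(X)}=\norm{J_\Rw^{-1}F}_X$.
\end{defi}

\section{Main result}\label{sec:main}

For $f\in L^2$ and $g\in X_w$ we define $T_\sigma(f,g)$ by the series \eqref{eq:series}, whose convergence in $\SW'$ is part of the proof. For other $f$ the operator is extended by density. This is the natural meaning of \eqref{eq:T}: if $\widehat f\in C_c^\infty(\R^n\setminus\{0\})$ and $\widehat h\in C_c^\infty(\R^n)$, only finitely many terms contribute to $\langle T_\sigma(f,g),h\rangle$, and their sum is \eqref{eq:T} tested against $h$, with $\widehat g$ acting as a distribution.

\begin{teo}[{\cite[Theorem 3.2]{AR}}]\label{main}
Let $\sigma$ be a Coifman--Meyer symbol, and let $w$ be an admissible weight with $\inf w>0$ and regularisation $\Rw$.
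\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1<p<\infty$, then for all $f\in L^p$ and $g\in X_w$,
\[
\norm{T_\sigma(f,g)}_{J_\Rw(L^p)}\lesssim\norm f_p\norm g_{X_w}.
\]
\item There are Coifman--Meyer symbols $\sg,\sbad$ with $\sigma=\sg+\sbad$ such that, for all $f\in H^1$ and $g\in X_w$,
\[
\norm{T_{\sg}(f,g)}_1+\norm{T_{\sbad}(f,g)}_{J_\Rw(H^1)}\lesssim\norm f_{H^1}\norm g_{X_w}.
\]
\end{enumerate}
\end{teo}

\begin{rem}
One has $X_w=L^\infty$ for $w=1$, and $X_w=\bmo$ for $w(t)=1+\log_+(1/t)$; see \cite{RS}. The theorem thus contains the classical bounds and the estimates on $L^p\times\bmo$ and $H^1\times\bmo$.
\end{rem}

\begin{rem}
Our proof uses \eqref{eq:CM} only for $|\alpha|+|\beta|\le2n+3$, against $4n+1$ in \cite[Remark 3.4]{AR}.
\end{rem}

\section{Boundedness for a fixed second argument}\label{sec:CZ}

No weight appears in this section.

\begin{prop}\label{key}
Let $m_j$, $j\in\Z$, be smooth functions supported in $\Omega$ with $\norm{m_j}_{C^{2n+3}}\lesssim1$, and let $G_j$ be functions on $\R^n$. Assume that either
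\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} every $m_j$ is supported in $\{|\eta|\le|\xi|/2\}$, and $\norm{G_j}_\infty\lesssim1$; or
\item\label{b} $G_j=Q_jg$ for a function $g$ with $\norm g_{\BMO}\le1$.
\end{enumerate}
Then for $f\in L^2$ the series $Uf=\sum_jT^j_{m_j}(f,G_j)$ converges weakly in $L^2$, and
\[
\norm{Uf}_p\lesssim\norm f_p\quad(1<p<\infty),\qquad\norm{Uf}_1\lesssim\norm f_{H^1}.
\]
\end{prop}

\begin{proof}
We check the hypotheses of Theorem~\ref{CZ}. In both cases $\norm{G_j}_\infty\lesssim1$; in case \ref{b} this is Theorem~\ref{carleson}. Integration by parts gives
\begin{equation}\label{eq:decay}
\begin{split}
|\check m_j(u,v)|+|\nabla\check m_j(u,v)|&\lesssim(1+|u|+|v|)^{-2n-3}\\
&\le\Phi(v)\min\{\Phi(u),\Phi(u-v)\}.
\end{split}
\end{equation}

\emph{The $L^2$ estimate.} For $f,h\in L^2$ put $\Lambda_j(f,h)=\langle T^j_{m_j}(f,G_j),h\rangle$. Inserting the bound $\Phi(v)\Phi(u-v)$ into \eqref{eq:Tj}, we obtain
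\begin{equation}\label{eq:onescale}
|\Lambda_j(f,h)|\lesssim\int|G_j|\,(\Phi_j*|f|)\,(\Phi_j*|h|)\dd z .
\end{equation}
Plancherel's theorem gives $\sum_j\norm{Q_jf}_2^2\lesssim\norm f_2^2$. Hence, by \eqref{eq:onescale} and the inequalities of Cauchy--Schwarz and Young,
\begin{equation}\label{eq:QQ}
\sum_j|\Lambda_j(Q_jf,Q_jh)|\lesssim\sum_j\norm{Q_jf}_2\norm{Q_jh}_2\lesssim\norm f_2\norm h_2 .
\end{equation}

By \eqref{eq:rule}, replacing $f$ by $Q_jf$ in $\Lambda_j$ multiplies $m_j$ by $q(\xi)$, and replacing $h$ by $Q_jh$ multiplies it by $q(\xi+\eta)$. In case \ref{a} both factors equal $1$ on the support of $m_j$, by \ref{F2}. So $\Lambda_j(f,h)=\Lambda_j(Q_jf,Q_jh)$, and \eqref{eq:QQ} applies.

In case \ref{b} we use that $(1-q(\xi))(1-q(\xi+\eta))=0$ on $\Omega$, by \ref{F1}. This gives
\[
\Lambda_j(f,h)=\Lambda_j(Q_jf,h)+\Lambda_j(f,Q_jh)-\Lambda_j(Q_jf,Q_jh).
\]
The last term is covered by \eqref{eq:QQ}. For the first, \eqref{eq:onescale} and Theorem~\ref{carleson} give
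\[
\sum_j|\Lambda_j(Q_jf,h)|\lesssim\sum_j\norm{Q_jf}_2\,\norm{(Q_jg)(\Phi_j*|h|)}_2\lesssim\norm f_2\norm h_2 .
\]
The second is estimated in the same way, since the right-hand side of \eqref{eq:onescale} is symmetric in $f$ and $h$.

In both cases, then, $\sum_j|\Lambda_j(f,h)|\lesssim\norm f_2\norm h_2$. So the series converges weakly and $U$ is bounded on $L^2$.

\emph{The kernel.} The $j$th term of $U$ has kernel
\[
K_j(x,y)=2^{2jn}\int\check m_j\big(2^j(x-y),2^j(x-z)\big)G_j(z)\dd z .
\]
The bound $\Phi(v)\Phi(u)$ in \eqref{eq:decay} gives $|K_j|+2^{-j}|\nabla_{x,y}K_j|\lesssim\Phi_j(x-y)$. Splitting the sum at $2^j=|x-y|^{-1}$, we see that
\[
\sum_j2^{j\ell}\,\Phi_j(x-y)\lesssim|x-y|^{-n-\ell},\qquad\ell=0,1 .
\]
Thus $K=\sum_jK_j$ satisfies the estimates in Theorem~\ref{CZ}. By dominated convergence it represents $U$ on test functions with disjoint supports.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

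Let $\chi$ be smooth and homogeneous of degree $0$ on $\R^{2n}\setminus\{0\}$, equal to $1$ for $|\eta|\le|\xi|/4$ and to $0$ for $|\eta|\ge|\xi|/2$. Then
\[
\sg=(1-\chi)\sigma,\qquad\sbad=\chi\sigma
\]
are Coifman--Meyer symbols. By homogeneity and density we may assume that $\norm g_{X_w}\le1$ and $f\in L^2$.

\emph{The symbol $\sg$.} By \ref{F3}, $q(\eta)=1$ on the support of $\sg^j$. So \eqref{eq:rule} gives $T^j_{\sg^j}(f,g)=T^j_{\sg^j}(f,Q_jg)$. By case \ref{b} of Proposition~\ref{key}, the series for $T_{\sg}(f,g)$ converges, and
\begin{equation}\label{eq:good}
\norm{T_{\sg}(f,g)}_p\lesssim\norm f_p,\qquad\norm{T_{\sg}(f,g)}_1\lesssim\norm f_{H^1}.
\end{equation}

\emph{The symbol $\sbad$.} Put $F_j=T^j_{\sbad^j}(f,g)$ and $G_j=P_jg/w_j$. Then $\norm{G_j}_\infty\lesssim1$ by \eqref{eq:Pg}. On the support of $\sbad^j$ we have $\theta(\eta)=1$ and, by \ref{F2}, $q(\xi+\eta)=1$. So \eqref{eq:rule} gives
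\[
F_j=w_j\,Q_jT^j_{\sbad^j}(f,G_j).
\]
For $0\le k\le n$, the operator $w_jR_kJ_\Rw^{-1}Q_j$ equals $c_{j,k}(2^{-j}D)$, where
\[
c_{j,k}(\zeta)=q(\zeta)\,r_k(\zeta)\,\frac{w_j}{\Rw(2^j\zeta)} .
\]
By Lemma~\ref{weight}, these functions are bounded in $C^{2n+3}$ uniformly in $j$. Using \eqref{eq:rule} once more,
\[
R_kJ_\Rw^{-1}F_j=T^j_{m_{j,k}}(f,G_j),\qquad m_{j,k}(\xi,\eta)=c_{j,k}(\xi+\eta)\,\sbad^j(\xi,\eta).
\]
For each $k$ we are now in case \ref{a} of Proposition~\ref{key}. Taking $k=0$, we find that $\sum_jJ_\Rw^{-1}F_j$ converges weakly in $L^2$ to a function $F$ with $\norm F_p\lesssim\norm f_p$. Hence $T_{\sbad}(f,g)=\sum_jF_j$ converges in $\SW'$ to $J_\Rw F$. Each $R_k$ is bounded on $L^2$, so $R_kF=\sum_jR_kJ_\Rw^{-1}F_j$, and the proposition gives $\norm{R_kF}_1\lesssim\norm f_{H^1}$ for $0\le k\le n$. In view of \eqref{eq:riesz}, we have proved
\begin{equation}\label{eq:bad}
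\norm{T_{\sbad}(f,g)}_{J_\Rw(L^p)}\lesssim\norm f_p,\qquad\norm{T_{\sbad}(f,g)}_{J_\Rw(H^1)}\lesssim\norm f_{H^1}.
\end{equation}

The second inequalities in \eqref{eq:good} and \eqref{eq:bad} are part (ii). The first ones, together with \eqref{eq:mikhlin}, give part (i). \qed

\end{document}
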